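# Only simplices have finitely many free extreme points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a bounded real free spectrahedron has finitely many free extreme points if and only if its first level is a simplex. Every other one, in $g$ variables, has a continuum of inequivalent free extreme points of size at most $\lfloor g/2\rfloor+1$. This settles the problem left open by Evert and Graham. We also determine all polytopes whose maximal matrix convex set has free extreme points of bounded size, completing a partial classification of Netzer.

## 1. Introduction

Matrices are real unless stated otherwise, and $\mathbb S_n$ denotes the symmetric $n\times n$ matrices. A *free spectrahedron* $\mathcal D$ has levels
$$\mathcal D(n)=\Big\{X\in\mathbb S_n^g:\ I-\sum_j A_j\otimes X_j\succeq0\Big\},\qquad A\in\mathbb S_d^g .$$
A point $X\in\mathcal D$ is *free extreme* if, whenever $X=\sum T_i^TY_iT_i$ with $Y_i\in\mathcal D$, $T_i\ne0$ and $\sum T_i^TT_i=I$, it is orthogonally equivalent to a direct summand of every $Y_i$. A free extreme point is *crucial* if it is not in the closed matrix convex hull of the free extreme points inequivalent to it. For a polytope $P$, the set $\mathcal W^{\max}(P)$ consists of all matrix tuples satisfying the facet inequalities of $P$.

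The free extreme points of size $n$ form a semialgebraic set (see §2). By semialgebraic choice [vdD], their equivalence classes have a semialgebraic set of representatives $E_n$. Put
$$\mu(n)=\dim E_n,$$
with $\mu(n)=0$ if $E_n$ is empty. Thus $E_n$ is finite if $\mu(n)=0$, and has the cardinality of the continuum otherwise.

### Previous results

A bounded real free spectrahedron is the matrix convex hull of its free extreme points [EH]. If its first level is a simplex, these are just the vertices. Evert and Graham [EG] state as open whether any other example has finitely many free extreme points. By [EHKM], this is equivalent to asking when the free polar dual is again a free spectrahedron. The following was known.

- Extreme points of $\mathcal D(1)$ are free extreme, so finiteness forces $\mathcal D(1)$ to be a polytope [EHKM].
- Fritz, Netzer and Thom [FNT] proved that the minimal operator system over a polyhedral cone has a finite-dimensional realization only for simplicial cones. By duality, this addresses the special case $\mathcal D=\mathcal W^{\max}(P)$.
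- Evert and Graham proved that $\mathcal W^{\max}(P)$ has infinitely many free extreme points of size two when $P$ is a polygon other than a triangle [EG, Theorem 3.3]. Their face lifting theorem [EG, Theorem 4.4] extends this to polytopes with a non-triangular $2$-face. They also show that the vertices of such a face are not crucial.
- Dannemüller and Netzer [DN] asked which polyhedral cones have a subhomogeneous minimal operator system. This amounts to asking when the free extreme points of $\mathcal W^{\max}(P)$ have bounded size. They settled cubes. Netzer [N] settled polygons, products of two simplices, and polytopes in which each vertex misses at most two facets. He also showed that boundedness passes to faces and face quotients.

### New results

**Theorem A.** *For a bounded real free spectrahedron $\mathcal D$ in $g$ variables, the following are equivalent.*

1. *$\mathcal D(1)$ is a simplex.*
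2. *$\mathcal D$ has finitely many free extreme points up to equivalence.*
3. *Up to equivalence, $\mathcal D$ has at most countably many free extreme points of size at most $\lfloor g/2\rfloor+1$.*
4. *$\mathcal D(2)$ lies in the matrix convex hull of a single point of $\mathcal D$, of any size.*

In particular, the free polar dual of $\mathcal D$ is a free spectrahedron only when $\mathcal D(1)$ is a simplex. No maximality is assumed. The restriction to real coefficients is necessary: the complex free spectrahedron defined by the Pauli matrices has exactly one free extreme point [EP, §2].

For maximal sets we obtain a finer classification. The *join* $P*Q$ of two polytopes is a polytope whose cone is the direct sum of their cones. Let $\mathcal J$ be the class of joins of finitely many points and quadrilaterals.

**Theorem B.** *Let $P$ be a polytope and $\mathcal D=\mathcal W^{\max}(P)$.*

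- *(a) If $P$ is not a simplex, then $\mu(2)\ge1$.*
- *(b) If $P\in\mathcal J$, then all free extreme points have size at most two, and $\mu(2)\le1$.*
- *(c) If $P\notin\mathcal J$, then $\limsup_{n\to\infty}\mu(n)/n^2>0$.*
- *(d) A vertex $v$ is crucial if and only if $P$ is a pyramid with apex $v$.*

Quadratic growth is the largest possible order in (c), since $\dim\mathcal D(n)=O(n^2)$. Theorem B gives a full answer to the question of [DN] on polyhedral cones.

**Corollary C.** *The complex minimal operator system $C^{\min}$ over a proper polyhedral cone $C$, in the convention of [DN, N], is subhomogeneous if and only if $C$ is a direct sum of rays and cones over squares. It is then $2$-subhomogeneous.*

We reduce Theorem A to two variables using facets and vertex figures, a type of reduction also used in [FNT, N]. Duality then reduces it to pencils with blocks of size at most two. The main new step is to exclude these by examining a face that consists of moment functionals on binary quartics.

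## 2. Preliminaries

### Homogeneous coordinates

Let $V$ be a real vector space of dimension $g+1$. A *pencil* is an injective linear map $\Lambda:V\to\mathbb S_d$ whose image contains a positive definite matrix. It defines a system $\mathcal C$ of closed, pointed, full-dimensional cones
$$\mathcal C_n=\{X\in V\otimes\mathbb S_n:\ \Lambda(X)\succeq0\},\qquad C=\mathcal C_1,$$
where $\Lambda(X)$ means $(\Lambda\otimes\mathrm{id})(X)$. We view $X$ both as a symmetric matrix with entries in $V$ and as a linear map $f\mapsto f(X)$ from $V^*$ to $\mathbb S_n$. The system is closed under direct sums and under $X\mapsto T^TXT$. For invertible $T$, we call the latter a *congruence*.

Fix $u$ in the interior of the dual cone $C^*$. Call $X\in\mathcal C_n$ *full* if $u(X)\succ0$, and *normalized* if $u(X)=I$. Up to affine coordinates, the normalized points form a bounded free spectrahedron. Every bounded free spectrahedron arises this way, from $\Lambda(x_0,x)=x_0I-\sum x_jA_j$ and $u=x_0$.

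We have $f(X)\succeq0$ for $f\in C^*$ and $X\in\mathcal C_n$. Applying this to $u\pm\varepsilon f$ gives $\ker u(X)\subseteq\ker f(X)$ for all $f\in V^*$. Hence every nonzero point is congruent to $X'\oplus0$ with $X'$ normalized. Congruent normalized points are orthogonally equivalent.

### Dilations

For $X\in\mathcal C_n$, define
$$D(X)=\{\eta\in V^n:\ \operatorname{ran}\Lambda(\eta)\subseteq\operatorname{ran}\Lambda(X)\},$$
where $\Lambda(\eta)$ is a $dn\times d$ matrix. By Schur complements, $\eta\in D(X)$ if and only if
$$\begin{pmatrix}X&\eta\\ \eta^T&\gamma\end{pmatrix}\in\mathcal C_{n+1}\quad\text{for some }\gamma\in V. \tag{1}$$
For $Y\in V\otimes\mathbb S_n$, we also have
$$X\pm\varepsilon Y\in\mathcal C_n\text{ for some }\varepsilon>0\iff\text{all columns of }Y\text{ lie in }D(X), \tag{2}$$
because both sides say that $\operatorname{ran}\Lambda(Y)\subseteq\operatorname{ran}\Lambda(X)$.

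For full $X$, put $\delta(X)=\dim D(X)-n$. This number is invariant under congruence and additive under direct sums. If $X$ is normalized, then
$$D(X)=X\mathbb R^n\oplus\{\eta\in D(X):u(\eta)=0\}.$$
So $\delta(X)\geq 0$, with equality exactly when $X$ has no nontrivial normalized dilation. We call a full point with $\delta(X)=0$ an *Arveson point*.

A normalized point is free extreme if and only if it is an irreducible Arveson point [EHKM, Theorem 1.1; EH, Theorem 1.2]. Accordingly, we call a full point *free extreme* if it is Arveson and not congruent to a nontrivial direct sum. The congruence classes of these points correspond to the sets $E_n$, and they do not depend on $u$. Every Arveson point is congruent to a direct sum of free extreme points.

Part (c) of the next lemma is due to Evert and Helton [EH]. Dimension counts like (b) appear in [EEHK].

**Lemma 1.**

- *(a) A generator of an extreme ray of $C$ is free extreme.*
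- *(b) Suppose $X$ generates an extreme ray of $\mathcal C_2$. Then either $X=v\otimes ee^T$ with $v$ extreme in $C$, or $X$ is full and $\delta(X)\le g/2-1$. In the second case, $X$ is free extreme if $g=2$.*
- *(c) Every full $X\in\mathcal C_n$ is a corner of an Arveson point of size at most $n+\delta(X)$.*

*Proof.* Part (a) follows from (2).

(b) A point that is not full has the form $v\otimes ee^T$, and $v$ must be extreme. Suppose $X$ is full. The matrices with both columns in $D(X)$ form a space of dimension $2(2+\delta(X))$. Symmetry imposes at most $g+1$ conditions. By (2) and extremality,
$$4+2\delta(X)-(g+1)\le1.$$
The last assertion follows because a direct sum of full points cannot generate an extreme ray.

(c) Normalize $X$, and suppose $\delta(X)>0$. Choose $0\ne\eta\in D(X)$ with $u(\eta)=0$. The $\gamma$ satisfying (1) form a nonempty closed convex subset of $C\setminus\{0\}$. It contains no line, so it has an extreme point $\gamma$. Let $X'$ be the corresponding matrix (1), which is full.

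Deleting the last coordinate maps $D(X')$ into $D(X)$. If $(0,c)\in D(X')$, then (2) shows that $\gamma\pm\varepsilon c$ satisfy (1), so $c=0$. The map is therefore injective, and $\delta(X')\le\delta(X)-1$. Iterate. ∎

### Polytopes

We identify a polytope $P$ with a base of its cone $C$. The vertex figure $P/v$ is a base of the image of $C$ in $V/\mathbb Rv$. We use two standard facts; see [Z].

**(P1)** A polytope of dimension at least three whose facets and vertex figures are all simplices is a simplex.

**(P2)** The vertices outside a proper face induce a connected subgraph of the graph of the polytope.

For (P2), let the face be $\{f=0\}$ with $f\ge0$. Every vertex has an $f$-increasing path to the face on which $f$ is maximal, and that face has a connected graph.

## 3. Proof of Theorem A

For $\Omega\in V\otimes\mathbb S_m$, let $\langle\Omega\rangle$ be the convex cone generated by the points $T^T\Omega T$ with $T\in\mathbb R^{m\times2}$. Call $\mathcal C$ *$2$-finite* if
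$$\mathcal C_2=\langle\Omega\rangle\quad\text{for some }m\text{ and }\Omega\in\mathcal C_m .$$
We will show that $C$ is then simplicial.

**Lemma 2.** *For $\Omega\in\mathcal C_m$, the cone $\langle\Omega\rangle$ is closed. If $\mathcal C$ is $2$-finite, then $E_1$ and $E_2$ are finite, and $C$ is polyhedral.*

*Proof.* We may assume that $\Omega$ is normalized. The points $T^T\Omega T$ with $\operatorname{tr}T^TT=1$ form a compact subset of the hyperplane $\operatorname{tr}u(X)=1$. They therefore generate a closed cone.

If $\mathcal C_2=\langle\Omega\rangle$, every normalized point of size at most two is a matrix convex combination of copies of $\Omega$. A free extreme point of that size is thus an irreducible summand of $\Omega$, and there are finitely many of these up to equivalence. Polyhedrality follows from Lemma 1(a). ∎

### Two variables

**Lemma 3.** *Suppose $\dim V=3$, the pencil $\Lambda$ is a direct sum of blocks of size at most two, and $\mathcal C$ is $2$-finite. Then $C$ is simplicial.*

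*Proof.* A $2\times2$ block that is not an isomorphism $V\to\mathbb S_2$ has image spanned by a positive definite matrix and at most one other matrix. It can be diagonalized by a congruence. So we may assume that every block is scalar or an isomorphism.

Delete blocks until none is redundant in the description of $\mathcal C_2$. This preserves $\mathcal C_1$ and $\mathcal C_2$ and can only enlarge the higher levels, so the system remains $2$-finite.

If only scalar blocks remain, the normalized points form $\mathcal W^{\max}(P)$ for a polygon $P$. Since $E_2$ is finite, $P$ is a triangle by [EG, Theorem 3.3], or by Lemma 7 below.

Suppose instead that an isomorphism block $\pi$ remains. We derive a contradiction in four steps.

*Step 1: a boundary point.* Let $O\subseteq V\otimes\mathbb S_2\cong\mathbb R^9$ be the open convex set on which all other blocks are positive definite. It contains points with $\pi(X)\succ0$. By irredundancy and a small perturbation, it also contains points with $\pi(X)\not\succeq0$. So $O$ meets the boundary of $\{X:\pi(X)\succeq0\}$ in a set of dimension $8$.

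For nonzero $a,b\in\mathbb R^2$, the equation $\pi(X)(a\otimes b)=0$ imposes four independent conditions, because $\pi(X)$ ranges over $\mathbb S_2\otimes\mathbb S_2$. As the lines $\mathbb Ra$ and $\mathbb Rb$ vary, the solutions form a set of dimension at most $5+2=7$.

Hence there is $X^0\in O$ such that $\pi(X^0)\succeq0$ has a kernel vector $\zeta$ of tensor rank two. After a congruence of $X^0$, we may assume
$$\zeta=e_1\otimes e_2-e_2\otimes e_1.$$
We also regard $\zeta$ as a vector in $\mathbb R^d\otimes\mathbb R^2$, supported in the block $\pi$. Put
$$W=\{X\in V\otimes\mathbb S_2:\pi(X)\zeta=0\},\qquad \mathcal F=\mathcal C_2\cap W .$$
Then $\mathcal F$ is a face of $\mathcal C_2$.

*Step 2: moment coordinates.* Let $H_k$ be the space of forms of degree $k$ in $z_1,z_2$. Identify $V^*$ with $H_2$ by sending the matrix entry $\pi_{ab}$ to $z_az_b$.

The array $\pi_{ab}(X)_{ij}$ is always symmetric in $(a,b)$ and in $(i,j)$. The condition $X\in W$ says that it is also symmetric in $(b,j)$, and hence fully symmetric. Therefore $W=\{X_\lambda:\lambda\in H_4^*\}$, where
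$$f(X_\lambda)=\big[\lambda(fz_iz_j)\big]_{i,j=1}^2\qquad(f\in H_2).$$
The matrix $\pi(X_\lambda)$ is the pullback of the bilinear form $(f,f')\mapsto\lambda(ff')$ under the multiplication map $\mathbb R^2\otimes\mathbb R^2\to H_2$. This map is onto and has kernel $\mathbb R\zeta$.

Let $\lambda_0$ be integration over the unit circle, and put $X^1=X^0+\varepsilon X_{\lambda_0}$ for small $\varepsilon>0$. Then $X^1\in\mathcal F$ and $\ker\Lambda(X^1)=\mathbb R\zeta$. Any point of $\mathcal F$ with this kernel is interior to $\mathcal F$ in $W$. In particular, $\dim\mathcal F=5$.

*Step 3: $\mathcal F$ is polyhedral.* Its extreme rays are extreme in $\mathcal C_2$, so Lemma 1(b) applies to them.

If $0\neq v\otimes ee^T\in W$, then the nonzero matrix $\pi(v)$ annihilates $e^\perp$. Thus $v$ determines $\mathbb Re$. Since $C$ is polyhedral, there are finitely many extreme rays of this type.

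Now let $X=X_\lambda$ be free extreme of size two. The map $f\mapsto f(X)$ is injective, since otherwise $X$ could be diagonalized by a congruence. So the form $\lambda(ff')$ is nondegenerate, and $\ker\pi(X)=\mathbb R\zeta$. If a congruent point $T^TXT$ also lies in $W$, then $(I\otimes T)\zeta\in\mathbb R\zeta$, which forces $T$ to be scalar. Each of the finitely many classes in $E_2$ therefore contributes at most one ray.

*Step 4: $\mathcal F$ has no facet.* By Step 3, the pointed cone $\mathcal F$ has a facet, spanning a hyperplane $W_0\subset W$. Let $X$ lie in the relative interior of that facet. By Step 2, there is $\xi\in\ker\Lambda(X)$ with $\xi\notin\mathbb R\zeta$.

By (2), $\Lambda(Y)\xi=0$ for all $Y\in W_0$. On the other hand, $\Lambda(X^1)\xi\ne0$. Hence the linear map
$$\lambda\longmapsto\Lambda(X_\lambda)\xi$$
has rank exactly one. Its coordinates are $\lambda(c_az_i)$ for $1\le a\le d$ and $i=1,2$, where
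$$c_a=\sum_{b,j}\xi_{bj}\,\Lambda_{ab}\,z_j\in H_3 .$$
If all $c_a$ vanish, the rank is zero. If some $c_a\ne0$, then $c_az_1$ and $c_az_2$ are linearly independent, and the rank is at least two. This is a contradiction. ∎

**Proposition 4.** *If $\dim V=3$ and $\mathcal C$ is $2$-finite, then $C$ is simplicial.*

*Proof.* Let $M\in\mathcal C_m$ be the direct sum of the finitely many normalized points in $E_1\cup E_2$. By Lemma 1, $\mathcal C_2=\langle M\rangle$.

Regard $M$ as a map $V^*\to\mathbb S_m$. It sends $u$ to $I$, and it is injective because the extreme rays of $C$ span $V$. It is thus a pencil with blocks of size at most two. Let $\mathcal G$ be the system it defines. Then $\mathcal G_1=C^*$.

Pair $V^*\otimes\mathbb S_2$ with $V\otimes\mathbb S_2$ by $(f\otimes A,\,x\otimes B)=f(x)\operatorname{tr}AB$. For $\Psi\in V^*\otimes\mathbb S_2$, the number $(\Psi,T^TMT)$ is the quadratic form of $M(\Psi)$ evaluated at $T\in\mathbb R^m\otimes\mathbb R^2$. Hence
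$$\mathcal G_2=\langle M\rangle^*=\mathcal C_2^* .$$
Viewing $\Lambda$ as an element of $V^*\otimes\mathbb S_d$, the same computation gives $\mathcal C_2=\langle\Lambda\rangle^*$.

The matrices $M(\Lambda)$ and $\Lambda(M)\succeq0$ differ only by an exchange of tensor factors. So $\Lambda\in\mathcal G_d$, and $\langle\Lambda\rangle$ is closed by Lemma 2. Consequently
$$\mathcal G_2=\langle\Lambda\rangle^{**}=\langle\Lambda\rangle .$$
Thus $\mathcal G$ is $2$-finite. By Lemma 3, $C^*$ is simplicial, and so is $C$. ∎

### Any number of variables

**Proposition 5.** *If $\mathcal C$ is $2$-finite, then $C$ is simplicial.*

*Proof.* We use induction on $g$. The cases $g\le1$ are trivial, and $g=2$ is Proposition 4. Let $g\ge3$ and $\mathcal C_2=\langle\Omega\rangle$. The cone $C$ is polyhedral. By (P1), it suffices to exhibit a $2$-finite system over each facet and each vertex figure.

*Facets.* Let $F=C\cap\ker f$ be a facet, with $f\in C^*$, and let $x$ be in its relative interior. All matrices in $\Lambda(\ker f)$ vanish on $\ker\Lambda(x)$. Removing this common kernel gives a pencil on $\ker f$ whose cones are $\{X\in\mathcal C_n:f(X)=0\}$.

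If $X=\sum T_i^T\Omega T_i$ and $f(X)=0$, then $f(\Omega)\succeq0$ forces $\operatorname{ran}T_i\subseteq\ker f(\Omega)$. So the compression of $\Omega$ to $\ker f(\Omega)$, which belongs to the new system, generates its second level.

*Vertex figures.* Let $v$ be extreme in $C$, and let $p:V\to V/\mathbb Rv$ be the quotient map. Compressing $\Lambda$ to $\ker\Lambda(v)$ gives a linear map $\Lambda'$ on $V/\mathbb Rv$ with a positive definite value. Let $\mathcal C'_n$ be its positivity cones.

Clearly $p(\mathcal C_n)\subseteq\mathcal C'_n$. Conversely, if $\Lambda'(p(X))\succ0$, then $X+t\,v\otimes I\in\mathcal C_n$ for large $t$, by Schur complements. Hence
$$\mathcal C'_n=\overline{p(\mathcal C_n)}.$$
Since $C$ is polyhedral, $p(C)$ is closed and pointed. Thus $\mathcal C'_1=p(C)$, and $\Lambda'$ is injective, so it is a pencil. Finally, $p(\mathcal C_2)=\langle p(\Omega)\rangle$ is closed by Lemma 2. Therefore $\mathcal C'$ is $2$-finite. ∎

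*Proof of Theorem A.* Assume condition 1. Let $v_0,\dots,v_g$ be the vertices and $f_0,\dots,f_g$ the dual basis. Every $X\in\mathcal D$ equals $\sum v_i\otimes f_i(X)$ with $f_i(X)\succeq0$, so it is a matrix convex combination of the vertices. This gives condition 2, which implies condition 3.

Under condition 3, the semialgebraic sets $E_n$ with $n\le\lfloor g/2\rfloor+1$ are finite. Let $\Omega$ be the direct sum of their elements. By Lemma 1, every extreme ray of $\mathcal C_2$ lies in $\langle\Omega\rangle$. Hence $\mathcal C_2=\langle\Omega\rangle$, which gives condition 4.

Under condition 4, some $\langle\Omega\rangle$ contains all full points of $\mathcal C_2$. Being closed, it equals $\mathcal C_2$. Proposition 5 now gives condition 1. ∎

## 4. Families of free extreme points over polytopes

This section does not use §3. Let $P$ be a $g$-dimensional polytope whose cone has facet functionals $\ell_1,\dots,\ell_N$, and take $\Lambda=\bigoplus\ell_i$. The normalized points form $\mathcal W^{\max}(P)$. We write $\mu_P$ when the polytope needs to be specified.

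For $X\in\mathcal C_n$, put $U_i=\ker\ell_i(X)$ and $k_i=\dim U_i$. Define
$$R_X:V^n\to\bigoplus_iU_i,\qquad \eta\mapsto\big(\operatorname{proj}_{U_i}\ell_i(\eta)\big)_i .$$
Its kernel is $D(X)$. Call a full point $X$ *regular* if $R_X$ is onto and $\sum k_i=gn$. Regular points are Arveson, and direct sums of regular points are regular. A vertex lying on exactly $g$ facets is regular. Put
$$\Delta(X)=(g-1)n^2-\sum_ik_i^2 .$$

**Lemma 6.** *If $X$ is regular of size $n$, there is a partition $n=n_1+\dots+n_s$ with*
$$\sum_j\mu(n_j)\ge\tfrac12\big(\Delta(X)+n\big). \tag{3}$$
*If moreover $\Delta(X)>0$, then $\limsup_{r}\mu(r)/r^2>0$.*

*Proof.* Near $\ell_i(X)$, the symmetric matrices of corank $k_i$ are positive semidefinite and form a manifold of codimension $\binom{k_i+1}2$. Its normal space at $\ell_i(X)$ consists of the symmetric matrices with range in $U_i$.

We claim that $Y\mapsto(\ell_i(Y))_i$ is transverse at $X$ to the product of these manifolds. Suppose a normal vector $(B_i)_i$ annihilates the image of this map. Then $\sum\ell_i\otimes B_i=0$. For each $e\in\mathbb R^n$, the vector $(B_ie)_i\in\bigoplus U_i$ is therefore orthogonal to the range of $R_X$, and so it is zero. This proves the claim.

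The points near $X$ with the same coranks thus form a manifold of dimension
$$(g+1)\binom{n+1}2-\sum_i\binom{k_i+1}2=n^2+\tfrac12\big(\Delta(X)+n\big).$$
Kernels vary continuously on this manifold, so its points near $X$ are regular, and hence Arveson. The Arveson points of size $n$ are covered by semialgebraic images of the finitely many sets $GL_n\times E_{n_1}\times\dots\times E_{n_s}$ with $\sum n_j=n$. Comparing dimensions gives (3).

Suppose $\mu(r)=o(r^2)$. For each $\varepsilon>0$, there is $c_\varepsilon$ with $\mu(r)\le\varepsilon r^2+c_\varepsilon$ for all $r$. Applying (3) to $X^{\oplus m}$ gives
$$\tfrac12m^2\Delta(X)\le\varepsilon m^2n^2+c_\varepsilon mn .$$
Letting $m\to\infty$ and then $\varepsilon\to0$ yields $\Delta(X)\le0$. ∎

**Lemma 7.** *Suppose $g\ge2$ and two vertices $v,w$ lie on no common facet. Then there is a regular point of size two with $\Delta=2g-4$. In particular, $\mu(2)\ge g-1$.*

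*Proof.* Let $I_v$ and $I_w$ be the disjoint sets of facets through $v$ and $w$. Fix complements $V_v$ and $V_w$ of $\mathbb Rv$ and $\mathbb Rw$ in $V$. For $\beta\in V$, the polyhedron
$$\Pi_v=\{a\in V_v:\ \ell_i(a)\ge\ell_i(\beta)^2/\ell_i(w)\ \text{ for }i\in I_v\}$$
is nonempty and contains no line, so it has a vertex. Define $\Pi_w$ symmetrically.

For generic $\beta$, exactly $g$ constraints are active at each vertex of $\Pi_v$. Otherwise the active functionals would satisfy a minimal linear relation $\sum c_i\ell_i=0$, and $\beta$ would be a zero of the quadratic form
$$\sum c_i\,\ell_i^2/\ell_i(w).$$
Up to scaling there are finitely many such forms, and none vanishes identically. Indeed, a minimal relation has at least three terms. Taking all but one of its functionals as coordinates, the square of the remaining one contributes a mixed term that cannot cancel.

Fix $\beta$ generic for both polyhedra. Choose vertices $a_0\in\Pi_v$ and $b_0\in\Pi_w$, with active sets $B_v$ and $B_w$. The corresponding functionals form bases of $V_v^*$ and $V_w^*$. By the implicit function theorem, for small $\varepsilon$ there are $a\in V_v$ and $b\in V_w$, tending to $a_0$ and $b_0$, such that
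$$\ell_i(a)\,\ell_i(w+\varepsilon^2b)=\ell_i(\beta)^2\quad(i\in B_v),\qquad \ell_i(b)\,\ell_i(v+\varepsilon^2a)=\ell_i(\beta)^2\quad(i\in B_w).$$
For small $\varepsilon>0$, put
$$X=\begin{pmatrix}v+\varepsilon^2a&\varepsilon\beta\\ \varepsilon\beta&w+\varepsilon^2b\end{pmatrix}.$$
Each $\ell_i(X)$ has a positive diagonal entry. Its determinant is zero for $i\in B_v\cup B_w$ and positive for every other $i$. Thus $X$ is a full point of $\mathcal C_2$, with $2g$ of the $k_i$ equal to one and the rest zero.

As $\varepsilon\to0$, the kernels tend to $\mathbb Re_1$ for $i\in B_v$ and to $\mathbb Re_2$ for $i\in B_w$. In suitable bases, $R_X$ therefore tends to the surjection
$$(\eta_1,\eta_2)\mapsto\big((\ell_i(\eta_1))_{i\in B_v},\ (\ell_i(\eta_2))_{i\in B_w}\big).$$
So $X$ is regular for small $\varepsilon$, and $\Delta(X)=4(g-1)-2g$. Since $\mu(1)=0$, inequality (3) gives $\mu(2)\ge g-1$. ∎

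The face case of the next lemma is a special case of [EG, Theorem 4.4]. We also need vertex figures, with no increase in matrix size.

**Lemma 8.** *If $P'$ is a face or a vertex figure of $P$, then $\mu_{P'}(n)\le\mu_P(n)$ for all $n$.*

*Proof.* For faces, it suffices to treat a facet $\{\ell_i=0\}$. If $\ell_i(X)=0$, then $\ell_i(\eta)=0$ for every $\eta\in D(X)$. So $D(X)$ is the same whether computed over the facet or over $P$.

Now let $p:V\to V/\mathbb Rv$ be the quotient map, and let $Y$ be free extreme of size $n$ over $P/v$. The facet functionals of $P/v$ are the $\ell_i$ that vanish at $v$. Adding a large multiple of $v\otimes I$ to any lift of $Y$ therefore gives a lift in $\mathcal C_n$. Choose such a lift $X$ minimizing $\operatorname{tr}u(X)$. This is possible because the sublevel sets in $\mathcal C_n$ are compact. The point $X$ is full and indecomposable, because $Y$ is.

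Let $\eta\in D(X)$. Then $p(\eta)\in D(Y)=Y\mathbb R^n$, so $\eta=Xe+v\otimes b$ for some $e,b\in\mathbb R^n$. Since $v\otimes b\in D(X)$, (2) shows that $X-\varepsilon\,v\otimes bb^T$ is another lift in $\mathcal C_n$. Minimality forces $b=0$. Thus $\delta(X)=0$, and $X$ is free extreme.

Incongruent points have incongruent lifts. Semialgebraic choice therefore gives a semialgebraic injection $E_n(P/v)\to E_n(P)$. ∎

## 5. Recognizing joins of points and quadrilaterals

The faces of a join are the joins of faces of its factors. Hence every quadrilateral face of a polytope in $\mathcal J$ is a join factor, and a polytope in $\mathcal J$ without quadrilateral faces is a simplex. The three-dimensional members of $\mathcal J$ are the tetrahedra and the pyramids over quadrilaterals.

**Lemma 9.** *Suppose $\dim P\ge4$, and all proper faces and vertex figures of $P$ belong to $\mathcal J$. Then $P\in\mathcal J$.*

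*Proof.* If $P$ has no quadrilateral face, all its proper faces are simplices. The $2$-faces of its vertex figures are then triangles, so the vertex figures are simplices too. By (P1), $P$ is a simplex.

Otherwise fix a quadrilateral face $Q$, with vertices $q_1,\dots,q_4$ in cyclic order. Call a vertex $p\notin Q$ *good* if the pyramid $Q*p$ is a face of $P$. Every $3$-face containing $Q$ has this form, so good vertices exist.

If $p$ is good, then $(Q*p)/p$ is a quadrilateral face of $P/p$, and hence a join factor. Write the complementary factor as $R_p/p$, where $R_p$ is a face containing $p$. Then:

- $V=\operatorname{span}Q\oplus\operatorname{span}R_p$;
- $R_p$ is the largest face containing $p$ and disjoint from $Q$.

For the second statement, a face through $p$ that is disjoint from $Q$ meets $Q*p$ only in $p$. Its vertex figure thus lies in the complementary factor.

**Claim.** *Every neighbor $p'\notin Q$ of a good vertex $p$ is good.*

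The join decomposition of $P/p$ shows that the smallest face $G$ containing $Q$, $p$ and $p'$ has dimension four. If $G\ne P$, then $G\in\mathcal J$, so $G=Q*[p,p']$ and $p'$ is good.

It remains to treat $\dim P=4$. Then $P/p$ is a quadrilateral pyramid whose apex corresponds to the edge $e=[p,p']$. So $e$ lies in exactly four $2$-faces $G_1,\dots,G_4$, with $[p,q_i]\subset G_i$. Consecutive ones lie in a common facet, and $G_i\cap G_j=e$ for $i\neq j$.

In $P/p'$, the vertex corresponding to $e$ has degree four. Thus $P/p'$ is also a quadrilateral pyramid with this apex. Its base comes from a facet of $P$ in which $p'$ has degree four. That facet is a pyramid $Q'*p'$ over a quadrilateral. Label the vertices $q'_i$ of $Q'$ cyclically so that $[p',q'_i]\subset G_i$. We must show that $Q'=Q$.

If not, we may assume $q_1\ne q_1'$. Then $G_1$ is the quadrilateral with vertices $q_1,p,p',q_1'$. The facet containing $G_1$ and $G_2$ is a pyramid over $G_1$, so $q_2=q_2'$ is its apex. Likewise $q_4=q_4'$.

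The vertex figure $P/q_2$ has a quadrilateral face, so it has exactly five vertices. Hence $q_2$ has exactly one neighbor outside $G_1$. Both $q_3$ and $q_3'$ are such neighbors, so they coincide. The $2$-faces $Q$ and $Q'$ now share three vertices and are therefore equal. This proves the claim.

By the claim and (P2), all vertices outside $Q$ are good. If two of them, $p$ and $p'$, are adjacent, then $p'\in R_p$. Maximality gives $R_p\subseteq R_{p'}$, and symmetry gives equality. So all the $R_p$ equal one proper face $R$, which contains every vertex outside $Q$. Therefore $P=Q*R\in\mathcal J$. ∎

## 6. Proofs of Theorem B and Corollary C

**(a)** A polygon other than a triangle has two vertices on no common edge, so Lemma 7 applies. In higher dimensions, use (P1), Lemma 8 and induction.

**(b)** Suppose $C=C'\oplus C''$, and decompose a normalized free extreme point accordingly as $X=X'+X''$. Each facet functional vanishes on one summand, so $X',X''\in\mathcal C_n$. By (2), the columns of $X'$ lie in $D(X)=X\mathbb R^n$. Thus $X'=XT$, where $T=u(X')$ is symmetric.

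Symmetry of $X'$ gives $XT=TX$, and irreducibility makes $T$ scalar. Hence $X'=0$ or $X''=0$. So every free extreme point over a join is a free extreme point over one factor.

Every cone over a quadrilateral is linearly isomorphic to the cone over a square. The free extreme points of the free square are the irreducible pairs of symmetric involutions [EHKM]. These have size at most two, and those of size two form a one-parameter family; see [EG, Proposition 2.3].

**(c)** By Lemma 8 and induction, we may assume that all proper faces and vertex figures of $P$ lie in $\mathcal J$. By Lemma 9, $g$ is then $2$ or $3$. By Lemma 6, it suffices to find a regular point with $\Delta>0$.

If $g=2$, then $P$ has $N\ge5$ vertices. Their direct sum is regular, with every $k_i=2$. It has $\Delta=N^2-4N>0$.

Let $g=3$. If two vertices lie on no common facet, Lemma 7 gives $\Delta=2$. So assume that any two vertices share a facet.

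Let $P$ have $n$ vertices, $t$ triangular facets and $s$ quadrilateral facets. There are no other facets. By Euler's formula, $P$ has $3n-6-s$ edges, and $t+2s=2n-4$. Each pair of vertices is an edge or one of the $2s$ distinct diagonals. Thus
$$\binom n2=3n-6+s,\qquad\text{so}\qquad s=\binom{n-3}2 .$$
Since $s\le n-2$, we get $n\le6$. The cases $n=4$ and $n=5$ give a tetrahedron and a quadrilateral pyramid, both in $\mathcal J$.

Hence $n=6$, $s=3$ and $t=2$. There are nine edges, so each vertex lies on exactly three facets. The direct sum of the six vertices is regular, and
$$\Delta=2\cdot6^2-(2\cdot3^2+3\cdot4^2)=6>0 .$$

**(d)** Suppose $P$ is a pyramid with apex $v$ and base $\{\ell=0\}$. By the proof of (b), every other free extreme point satisfies $\ell(X)=0$. Since $\ell(v)>0$, the vertex $v$ is crucial.

Suppose now that $v$ is not an apex. Then at least two facets miss $v$. Indeed, if only one did, every other vertex $w$ would lie on it, since otherwise $w-\varepsilon v\in C$ for small $\varepsilon>0$.

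By (P2) for the dual polytope, two facets missing $v$ meet in a face of codimension two. Call their functionals $\ell_1,\ell_2$, and take $y$ in the relative interior of that face. Then $\ell_i(y)>0$ for all $i>2$. Choose $z$ in the interior of $C$, and $\beta\in V$ with $\ell_1(\beta)=0$ and $\ell_2(\beta)=1$. Put
$$X_\varepsilon=\begin{pmatrix}v+\varepsilon z&\varepsilon\beta\\ \varepsilon\beta&y+\varepsilon^2\beta/\ell_2(v+\varepsilon z)\end{pmatrix}.$$
For small $\varepsilon>0$, we have $\ell_i(X_\varepsilon)\succ0$ for all $i>2$. The matrices $\ell_1(X_\varepsilon)$ and $\ell_2(X_\varepsilon)$ are positive semidefinite of rank one, with different ranges.

By Lemma 1(c), we can write $X_\varepsilon=\sum T_j^TY_jT_j$ with each $Y_j$ normalized and free extreme. A term with $Y_j=v$ has the form $v\otimes bb^T$. Since $\ell_1(v),\ell_2(v)>0$, it satisfies
$$b\in\operatorname{ran}\ell_1(X_\varepsilon)\cap\operatorname{ran}\ell_2(X_\varepsilon)=\{0\}.$$
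Taking upper left entries, we see that $(v+\varepsilon z)/u(v+\varepsilon z)$ is a matrix convex combination of free extreme points other than $v$. It tends to $v$ as $\varepsilon\to0$, so $v$ is not crucial. ∎

*Proof of Corollary C.* Direct sums of rays and square cones have $2$-subhomogeneous minimal systems [N, §4].

Let $C$ be any other proper polyhedral cone, and let $P$ be a base of $C^*$. Rays and square cones are isomorphic to their duals, so $P\notin\mathcal J$. By [N, Proposition 2.1], $C^{\min}$ is subhomogeneous if and only if the irreducible Arveson points of the complex maximal set over $P$ have bounded size.

Theorem B(c) gives real normalized free extreme points $X$ of arbitrarily large size $n$. Each remains Arveson over $\mathbb C$. Indeed, the real and imaginary parts of a dilation column lie in $D(X)$ and are annihilated by $u$, so they vanish.

Let $H\subseteq\mathbb C^n$ be a minimal nonzero invariant subspace of $X$. Real irreducibility gives $H+\overline H=\mathbb C^n$. Hence $X|_H$ is an irreducible complex Arveson point of size at least $n/2$, and $C^{\min}$ is not subhomogeneous. ∎

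**Remark.** Combining Theorem A with [EG, Theorem 4.4] shows that any $h$-dimensional face of $\mathcal D(1)$ that is not a simplex yields a continuum of free extreme points of size at most $\lfloor h/2\rfloor+1$. The size bound in Theorem A is optimal for $g=2,3$, because a polytope has finitely many vertices. For $g\ge4$, size two suffices for $\mathcal W^{\max}(P)$ by Theorem B(a). We do not know whether size at most two suffices for every real pencil.
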